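\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sha}{\mathbb{S}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Sharp estimate of shifts]{The sharp weighted estimate of dyadic shifts in both the complexity and the weight}
\author{Claude}
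\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants depending only on $p$, the largest norm that a dyadic shift of complexity $(m,n)$ can have in $L^p(w)$ when $[w]_{A_p}\le Q$. For $p=2$ it is $Q\min(m+n+1,Q)^{1/2}$. So the growth in the complexity, for which the best known estimate was linear, is that of a square root, and it stops at the level $Q^{3/2}$. The upper estimate needs no doubling assumption, and in particular it holds on metric spaces with geometric doubling. The lower estimate is attained on an interval, by weights that satisfy the classical Muckenhoupt condition.
\end{abstract}

\maketitle

\section{Introduction}

We start from the following estimate of Nazarov and Volberg \cite{NV}. It concerns dyadic shifts $\sha_{m,n}$ of complexity $(m,n)$ on a geometrically doubling metric space with a doubling measure. The definitions are given in Section \ref{shifts}.

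\begin{thm}\label{NVthm}
With an absolute exponent $a$,
\[
\|\sha_{m,n}\|_{L^2(w)\to L^2(w)}\le C\,(m+n+1)^a\,[w]_{A_2}.
\]
\end{thm}

Estimates of this kind came from the $A_2$ conjecture. Lacey, Petermichl and Reguera \cite{LPR} obtained the linear dependence on the weight, with a constant exponential in the complexity. Hyt\"onen's solution of the conjecture \cite{H} represents a Calder\'on--Zygmund operator as an average of shifts of all complexities, and so it needs slower growth. Quadratic growth was proved in \cite{HPTV}, and Theorem \ref{NVthm} was used in \cite{NRV} to settle the conjecture on metric spaces. To our knowledge, the best growth obtained since then is linear. This is due to Treil \cite{T} for $p=2$ and, independently, to Hyt\"onen, Lacey, Martikainen, Orponen, Reguera, Sawyer and Uriarte-Tuero \cite{HLM} for all $p$.

\begin{thm}\label{linear}
In $\R^d$, for $1<p<\infty$,
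\[
\|\sha_{m,n}\|_{L^p(w)\to L^p(w)}\le C_{p,d}\,(m+n+1)\,[w]_{A_p}^{\max(1,\frac1{p-1})}.
\]
\end{thm}

Both proofs cut the shift into about $m+n+1$ pieces with separated scales and add their norms. Sparse domination produces the same linear factor; see \cite{CR} for positive shifts and \cite{BBDPW} for non-doubling measures. For shifts without cancellation this factor is correct. Hyt\"onen \cite{H2} proved this for their weak $(1,1)$ norm, and our last remark shows it for their weighted norm.

For the shifts of Theorem \ref{NVthm}, which have cancellation, the answer is different. We prove that
\begin{equation}\label{p2}
\|\sha_{m,n}\|_{L^2(w)\to L^2(w)}\le C\,[w]_{A_2}\,\min\big(m+n+1,\,[w]_{A_2}\big)^{1/2},
\end{equation}
and that this is optimal for all values of $m$, $n$ and $[w]_{A_2}$. Theorem \ref{main} gives the optimal estimate for every $p$. When $p\ne2$, the parameters $m$ and $n$ enter it in different ways.

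The proof does not separate scales. We measure the oscillation of a function $f\ge0$ on a cube $I$ by $\|\Delta_If\|_1^2/\int_If$. Sums of these numbers are controlled by the entropy of $f$, as in Buckley's inequality for $A_\infty$ weights \cite{B}; see also \cite{Wit}. We estimate such sums in two ways. The global estimate costs an $A_\infty$ characteristic and no complexity. It is a relative of the square function inequality of Petermichl and Pott \cite{PP}, from which, on the line, the upper bound $C[w]_{A_2}^{3/2}$ can also be derived by the Cauchy--Schwarz inequality. The local estimate costs the complexity and no characteristic.

The new point is to use the global estimate for one function and the local estimate for the other, and to let a stopping time decide which is which. For this we borrow two devices that are familiar from the mixed $A_p$--$A_\infty$ theory of \cite{HP}, \cite{HL}, \cite{H2}: freezing the $A_p$ product, as in \cite{LPR}, and running two families of stopping cubes in parallel. It is important that letting the averages grow $K$ times costs only $m+\log K$ in the local estimate, rather than $m\log K$. This is what prevents a logarithmic loss in \eqref{p2}. The example showing sharpness combines a Riesz product with spikes similar to those in the weak type example of \cite{H2}.

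\section{Shifts of complexity $m,n$ and their norms}\label{shifts}

Let $(X,\mu)$ be a finite measure space. A \emph{lattice} $\cD$ is a sequence of finite partitions $\cE_0=\{X\},\cE_1,\cE_2,\dots$ of $X$ into sets of positive measure, each refining the previous one. The elements of $\cE_k$ are the cubes of generation $k$. We assume no bound on the number of sons of a cube, nor on the ratios of their measures. A cube may have only one son, so finite lattices are included. For this reason a cube is always taken together with its generation, and for cubes $I\subset L$ means that $I$ is $L$ or a descendant of $L$. We write $\ch^mL$ for the set of descendants of $L$ that are $m$ generations below it, with $\ch^0L=\{L\}$. Put
\[
f(I)=\int_If\,d\mu,\qquad \av{f}_I=\frac{f(I)}{\mu(I)},\qquad
\Delta_If=\sum_{I'\in\ch^1I}\big(\av f_{I'}-\av f_I\big)\chi_{I'},\qquad
\Delta_L^m=\sum_{I\in\ch^mL}\Delta_I .
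\]

\begin{df*}
A \emph{shift of complexity $(m,n)$} is a finite sum
\[
\sha_{m,n}=\sum_{L}\Delta_L^nA_L\Delta_L^m,
\]
where $A_L$ is an integral operator whose kernel satisfies $|a_L(x,y)|\le 1/\mu(L)$.
\end{df*}

In \cite{NV} the lattice consists of Christ's cubes, and $a_L$ is a sum of terms $c_{L,I,J}h_J(x)h_I(y)$ over $I\in\ch^mL$ and $J\in\ch^nL$. There $|c_{L,I,J}|\le\sqrt{\mu(I)\mu(J)}/\mu(L)$, and each cube $I$ carries boundedly many Haar functions, with $\|h_I\|_\infty\le C\mu(I)^{-1/2}$. Such an operator is a shift in our sense, up to a factor depending only on the doubling constants. Lattices without a top cube, such as the one in $\R^d$, are covered too, since a finite shift is a direct sum of shifts living on disjoint cubes.

Every shift satisfies
\begin{equation}\label{form}
|(\sha_{m,n}f,g)|\le\Lambda(f,g):=\sum_{L\in\cD}\frac{\|\Delta_L^mf\|_1\,\|\Delta_L^ng\|_1}{\mu(L)} .
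\end{equation}
We estimate the whole series $\Lambda$, so the results extend to infinite shifts.

A weight is a positive integrable function. Let
\[
M_wf(x)=\sup_{I\ni x}\frac1{w(I)}\int_I|f|\,w\,d\mu,
\]
and write $M$ when $w=1$. For two weights put
\[
[w,\sigma]_{A_p}=\sup_{I\in\cD}\av w_I\av\sigma_I^{p-1},\qquad
[w]_{A_\infty}=\sup_{R\in\cD}\frac1{w(R)}\int_RM(w\chi_R)\,d\mu\ \ge1,
\]
and let $[w]_{A_p}=[w,w^{-1/(p-1)}]_{A_p}$. The constants $C,c$ below depend only on $p$.

\begin{thm}\label{main}
Let $1<p<\infty$, $m,n\ge0$, $Q\ge1$, and
\[
\cN_p(m,n,Q)=Q^{\frac1{p-1}}\min(n+1,\,Q)^{1/2}+Q\,\min\big(m+1,\,Q^{\frac1{p-1}}\big)^{1/2}.
\]

\noindent\textup{(a)} For every $(X,\mu,\cD)$, every weight with $[w]_{A_p}\le Q$, and every shift of complexity $(m,n)$,
\[
\|\sha_{m,n}\|_{L^p(w)\to L^p(w)}\le C\,\cN_p(m,n,Q).
\]

\noindent\textup{(b)} On $[0,1)$, with Lebesgue measure and the usual dyadic lattice, there are a weight with $[w]_{A_p}\le Q$ and a shift of complexity $(m,n)$ such that
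\[
\|\sha_{m,n}\|_{L^p(w)\to L^p(w)}\ge c\,\cN_p(m,n,Q).
\]
Here the supremum in $[w]_{A_p}$ may be taken over all intervals, dyadic or not.
\end{thm}

For $p=2$ this is \eqref{p2} together with its sharpness. Taking the supremum over $m$ and $n$, we see that the best estimate that does not depend on the complexity is $Q^{\frac12+\frac1{p-1}}$ for $p\le2$ and $Q^{1+\frac1{2(p-1)}}$ for $p\ge2$.

For $p=2$ we prove more, namely an estimate for two unrelated weights.

\begin{thm}\label{two}
Let $\kappa=m+n+1$, $W=[w]_{A_\infty}$ and $V=[\sigma]_{A_\infty}$. Then, with an absolute constant $C$,
\[
\|\sha_{m,n}(\phi\sigma)\|_{L^2(w)}\le C\,[w,\sigma]_{A_2}^{1/2}
\Big(V^{1/2}\min(\kappa,W)^{1/2}+W^{1/2}\min(\kappa,V)^{1/2}\Big)\|\phi\|_{L^2(\sigma)} .
\]
\end{thm}

\begin{rem*}
For non-doubling measures, the condition $|a_L|\le1/\mu(L)$ is the $L^1$ normalization used in \cite{BBDPW}. Shifts that merely have bounded Haar coefficients form a different class, studied in \cite{CPW} and \cite{GL}. We make no claim about that class.
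\end{rem*}

\begin{rem*}
The adjoint of a shift of complexity $(m,n)$ is a shift of complexity $(n,m)$. If $\sigma=w^{-1/(p-1)}$, then $L^{p'}(\sigma)$ is the dual of $L^p(w)$, and $[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$. The substitution
\begin{equation}\label{dual}
(p,m,n,Q)\mapsto\big(p',n,m,Q^{1/(p-1)}\big)
\end{equation}
interchanges the two terms of $\cN_p$. So it is enough to prove (a) for $p\ge2$, and to prove (b) for all $p$ with only the first term of $\cN_p$.
\end{rem*}

\section{The main tool: two entropy estimates}\label{entropy}

We first collect some standard facts. By Doob's inequalities, $M_w$ is of weak type $(1,1)$ with respect to $w\,d\mu$ with constant $1$, and its norm in $L^p(w)$ is at most $p'$. We also use the Carleson lemma in the following form.

\begin{lm}\label{carl}
Let $\nu$ be a measure, and let $\alpha_I\ge0$ satisfy $\sum_{I\subset R}\alpha_I\le\nu(R)$ for all $R\in\cD$. Then for all numbers $c_I\ge0$,
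\[
\sum_Ic_I\alpha_I\le\int_X\sup_{I\ni x}c_I\,d\nu(x).
\]
\end{lm}

\begin{proof}
Grouping the cubes with $c_I>t$ under the maximal ones gives $\sum_{c_I>t}\alpha_I\le\nu\{\sup_{I\ni x}c_I>t\}$. Now integrate in $t$.
\end{proof}

A family $\cS$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_P\subset P$, $P\in\cS$, with $\mu(E_P)\ge\mu(P)/2$. For such a family, any cube $R$ and $0\le\theta\le1$, we have
\[
\sum_{P\in\cS,\,P\subset R}\av w_P^\theta\,\mu(P)\le2\int_RM(w\chi_R)^\theta d\mu .
\]
Taking $\theta=1$, and using the weak type of $M$ for $\theta<1$, we get
\begin{equation}\label{sparse}
\sum_{P\in\cS,\,P\subset R}w(P)\le2[w]_{A_\infty}w(R),\qquad
\sum_{P\in\cS,\,P\subset R}\av w_P^\theta\,\mu(P)\le\frac2{1-\theta}\av w_R^\theta\,\mu(R).
\end{equation}

The \emph{principal cubes} of $f\ge0$ in $R$ are defined recursively. The cube $R$ is principal, and if $P$ is principal, then so are the maximal cubes $P'\subset P$ with $\av f_{P'}>2\av f_P$. They form a sparse family. Every $I\subset R$ satisfies $\av f_I\le2\av f_P$, where $P$ is the smallest principal cube containing $I$.

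Let $\sigma=w^{-1/(p-1)}$, and take the principal cubes of $w$ in $R$. Then $\int_RM(w\chi_R)\,d\mu\le2\sum_Pw(P)$. H\"older's inequality gives $(\mu(P)/2)^p\le w(E_P)\sigma(P)^{p-1}$, so $w(P)\le2^p[w]_{A_p}w(E_P)$. Summing in $P$, and arguing in the same way for $\sigma$, we obtain
\begin{equation}\label{ainf}
[w]_{A_\infty}\le C[w]_{A_p},\qquad[\sigma]_{A_\infty}\le C[w]_{A_p}^{1/(p-1)}.
\end{equation}

\begin{df*}
For an integrable $f\ge0$ put
\[
e_I(f)=\frac{\|\Delta_If\|_1^2}{f(I)},\qquad e_L^m(f)=\sum_{I\in\ch^mL}e_I(f),
\]
with $e_I(f)=0$ when $f(I)=0$.
\end{df*}

Since $\|\Delta_If\|_1\le2f(I)$, we have $e_I(f)\le4f(I)$. By the Cauchy--Schwarz inequality, any family $\mathcal I$ of cubes satisfies
\begin{equation}\label{CS}
\sum_{I\in\mathcal I}\|\Delta_If\|_1\le\Big(\sum_{I\in\mathcal I}f(I)\Big)^{1/2}\Big(\sum_{I\in\mathcal I}e_I(f)\Big)^{1/2}.
\end{equation}
In particular, $\|\Delta_L^mf\|_1\le f(L)^{1/2}e_L^m(f)^{1/2}$.

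The first estimate is local and involves no weight.

\begin{lm}\label{local}
Let $f\ge0$, $R\in\cD$, $\lambda\ge\av f_R$ and $K\ge1$. Then
\[
\sum_{L\subset R,\ \av f_L\le K\lambda}e_L^m(f)\le8\,(m+1+\log2K)\,\lambda\,\mu(R).
\]
\end{lm}

\begin{proof}
We may assume $\lambda>0$. Put $\tau=K\lambda$. The left side is a sum of numbers $e_I(f)$, and each $I\subset R$ occurs in it at most once. We treat separately the cubes with $\av f_I\le2\tau$ and those with $\av f_I>2\tau$.

For the first group we use the Bellman function
\[
B(r)=r\Big(1+\log\frac{2\tau}r\Big)\quad(0\le r\le2\tau),\qquad B(r)=2\tau\quad(r\ge2\tau).
\]
It is nonnegative, nondecreasing and concave, and $B''(r)=-1/r$ on $(0,2\tau)$. Hence for $0<r\le2\tau$ and all $r'\ge0$,
\[
B(r)+B'(r)(r'-r)-B(r')\ge\frac{(r-r')_+^2}{2r}.
\]
As in \cite{NV}, the second derivative is used only where it is under control, and plain concavity is used elsewhere.

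Let $I_i$ be the sons of a cube $I$. Put $r=\av f_I$, $r_i=\av f_{I_i}$ and $\pi_i=\mu(I_i)/\mu(I)$. Since $\sum\pi_i(r_i-r)=0$, we have $\sum\pi_i(r-r_i)_+=\frac12\sum\pi_i|r-r_i|$. So for $0<r\le2\tau$,
\[
B(r)-\sum_i\pi_iB(r_i)\ge\frac1{2r}\sum_i\pi_i(r-r_i)_+^2\ge\frac1{8r}\Big(\sum_i\pi_i|r-r_i|\Big)^2=\frac{e_I(f)}{8\mu(I)} .
\]
For all other $I$ the left side is nonnegative. Multiply by $\mu(I)$ and sum over $I\subset R$. The sum telescopes, and
\[
\sum_{I\subset R,\ \av f_I\le2\tau}e_I(f)\le8\mu(R)B(\av f_R)\le8\mu(R)B(\lambda)=8(1+\log2K)\,\lambda\,\mu(R).
\]

For the second group we use $b(r)=\min(r,\tau)$. By concavity, the numbers
\[
d_L=\mu(L)\,b(\av f_L)-\sum_{I\in\ch^mL}\mu(I)\,b(\av f_I)
\]
are nonnegative. If $\av f_L\le\tau$, then
\[
d_L=\sum_{I\in\ch^mL}\mu(I)\big(\av f_I-\tau\big)_+\ge\frac12\sum_{I\in\ch^mL,\ \av f_I>2\tau}f(I)\ge\frac18\sum_{I\in\ch^mL,\ \av f_I>2\tau}e_I(f).
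\]
The numbers $u_k=\sum_{L\in\ch^kR}\mu(L)b(\av f_L)$ lie between $0$ and $f(R)$. Therefore
\[
\sum_{L\subset R}d_L=\sum_{k\ge0}(u_k-u_{k+m})\le m\,f(R),
\]
and the second group contributes at most $8m\lambda\mu(R)$.
\end{proof}

The second estimate is global and involves no complexity.

\begin{lm}\label{global}
Let $f=\phi\sigma$, where $\phi\ge0$ and $\sigma$ is a weight. Then for every cube $R$,
\[
\sum_{I\subset R}e_I(f)\le C\,[\sigma]_{A_\infty}\int_R(M_\sigma\phi)\,\sigma\,d\mu .
\]
\end{lm}

\begin{proof}
Apply Lemma \ref{local} with $m=0$, $K=2$ and $\lambda=\av f_P$ to each principal cube $P$ of $f$ in $R$. This gives
\[
\sum_{I\subset R}e_I(f)\le C\sum_Pf(P)=C\sum_P\frac{f(P)}{\sigma(P)}\,\sigma(P).
\]
On $P$ we have $f(P)/\sigma(P)\le M_\sigma\phi$. It remains to use the first inequality in \eqref{sparse} and Lemma \ref{carl}.
\end{proof}

\section{A reduction to a sum over stopping cubes}\label{reduction}

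In this section and the next one, $p\ge2$, the weights $w,\sigma$ need not be related, and $Q,V,W$ are any numbers with
\[
[w,\sigma]_{A_p}\le Q,\qquad[\sigma]_{A_\infty}\le V,\qquad[w]_{A_\infty}\le W .
\]
By duality and \eqref{form}, we have to estimate $\Lambda(f,g)$ for
\[
f=\phi\sigma,\qquad g=\psi w,\qquad\|\phi\|_{L^p(\sigma)}=\|\psi\|_{L^{p'}(w)}=1 .
\]
Since $\Lambda$ is subadditive in each variable, we may assume $\phi,\psi\ge0$. Put
\[
F_I=\max_{R\supset I}\frac1{\sigma(R)}\int_R(M_\sigma\phi)\,\sigma\,d\mu,\qquad
G_I=\max_{R\supset I}\frac1{w(R)}\int_R(M_w\psi)\,w\,d\mu .
\]
These numbers are positive, and they do not decrease when we pass to a smaller cube. Also
\begin{equation}\label{FG}
\av f_I\le F_I\av\sigma_I,\qquad\av g_I\le G_I\av w_I .
\end{equation}
On $I$ we have $F_I\le F^*:=M_\sigma M_\sigma\phi$ and $G_I\le G^*:=M_wM_w\psi$, where $\|F^*\|_{L^p(\sigma)}+\|G^*\|_{L^{p'}(w)}\le C$. Lemma \ref{global} implies that for every cube $R$,
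\begin{equation}\label{globalR}
\sum_{I\subset R}e_I(f)\le CV\,F_R\,\sigma(R),\qquad\sum_{I\subset R}e_I(g)\le CW\,G_R\,w(R).
\end{equation}

We now define a family $\cS$ of stopping cubes. It contains $X$, and with every $P$ it contains the \emph{successors} of $P$. These are the maximal cubes $P'\subset P$ such that $\av f_{P'}>4\av f_P$ or $\av g_{P'}>4\av g_P$. Their total measure is at most $\mu(P)/2$, so $\cS$ is sparse. Let $\cC(P)$ be the set of cubes $L\subset P$ that lie in no successor of $P$. The sets $\cC(P)$ partition $\cD$, and by \eqref{FG},
\begin{equation}\label{corona}
\av f_L\le4F_P\av\sigma_P,\qquad\av g_L\le4G_P\av w_P\qquad\text{for }L\in\cC(P).
\end{equation}
For $P\in\cS$ put
\[
x_P=F_P\,\sigma(P)^{1/p},\qquad y_P=G_P\,w(P)^{1/p'},\qquad q_P=\av w_P\av\sigma_P^{p-1},
\]
and define $s_P,t_P\ge0$ by
\[
\sum_{L\in\cC(P)}e_L^m(f)=s_P^2\,F_P\,\sigma(P),\qquad\sum_{L\in\cC(P)}e_L^n(g)=t_P^2\,G_P\,w(P).
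\]

\begin{lm}\label{st}
The following estimates hold.

\noindent\textup{1)} $s_P^2\le C\min(m+1,V)$ and $t_P^2\le C\min(n+1,W)$ for all $P\in\cS$.

\noindent\textup{2)} $\sum_{P\in\cS}(1+s_P)^2x_P^p\le CV$ and $\sum_{P\in\cS}(1+t_P)^2y_P^{p'}\le CW$.

\noindent\textup{3)} $\Lambda(f,g)\le C\sum_{P\in\cS}q_P^{1/p}\,\gamma_P\,x_Py_P$, where $\gamma_P=\min\big(s_Pt_P,\ t_P+\sqrt m\,s_P\big)$.
\end{lm}

\begin{proof}
In 1) and 2) we treat $s_P$; the argument for $t_P$ is the same.

1) Lemma \ref{local} with $R=P$, $\lambda=F_P\av\sigma_P$ and $K=4$ gives $s_P^2\le C(m+1)$. Inequality \eqref{globalR} gives $s_P^2\le CV$.

2) By \eqref{sparse} and Lemma \ref{carl},
\[
\sum_Px_P^p=\sum_PF_P^p\,\sigma(P)\le2V\int(F^*)^p\sigma\,d\mu\le CV.
\]
Each cube $I$ belongs to $\ch^mL$ for at most one $L$, and $F_P\le F_I$ if $I\subset P$. So by Lemmas \ref{global} and \ref{carl} and H\"older's inequality,
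\[
\sum_Ps_P^2x_P^p=\sum_PF_P^{p-1}\sum_{L\in\cC(P)}e_L^m(f)\le\sum_IF_I^{p-1}e_I(f)
\le CV\int(F^*)^{p-1}(M_\sigma\phi)\,\sigma\,d\mu\le CV .
\]

3) Let $\Lambda_P$ be the part of the sum \eqref{form} with $L\in\cC(P)$, and put
\[
\Pi_P=F_PG_P\av\sigma_P\av w_P\,\mu(P)=q_P^{1/p}x_Py_P .
\]
By \eqref{CS}, \eqref{corona} and the Cauchy--Schwarz inequality in $L$,
\begin{equation}\label{first}
\Lambda_P\le\sum_{L\in\cC(P)}\big(\av f_L\av g_L\big)^{1/2}e_L^m(f)^{1/2}e_L^n(g)^{1/2}\le4\,s_Pt_P\,\Pi_P .
\end{equation}

For the other bound, write $\|\Delta_L^mf\|_1=\sum_{I\in\ch^mL}\|\Delta_If\|_1$. Split $\Lambda_P=\Lambda_P'+\Lambda_P''$, where $\Lambda_P'$ contains the terms with $I\in\cC(P)$. Lemma \ref{local} with $m=0$ gives $\sum_{I\in\cC(P)}e_I(f)\le CF_P\sigma(P)$. So the computation \eqref{first} yields $\Lambda_P'\le Ct_P\Pi_P$.

Let $\mathcal I$ be the set of cubes $I$ that occur in $\Lambda_P''$. Each of them lies in a successor $P'$ of $P$, while the corresponding $L$ is a strict ancestor of $P'$. Hence $I\in\ch^kP'$ with $0\le k<m$, and therefore
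\[
\sum_{I\in\mathcal I}f(I)\le m\,f(P)\le m\,F_P\sigma(P).
\]
Also $\|\Delta_L^ng\|_1/\mu(L)\le2\av g_L\le8G_P\av w_P$. By \eqref{CS},
\[
\Lambda_P''\le8G_P\av w_P\,\big(mF_P\sigma(P)\big)^{1/2}\big(s_P^2F_P\sigma(P)\big)^{1/2}=8\sqrt m\,s_P\,\Pi_P .
\]
Thus $\Lambda_P\le C\gamma_P\Pi_P$, and it remains to sum in $P$.
\end{proof}

For $a=0,1,2,\dots$ let $\cS_a=\{P\in\cS:2^{-a-1}Q<q_P\le2^{-a}Q\}$. Summing a geometric series in 3), we get
\begin{equation}\label{frozen}
\Lambda(f,g)\le C\,Q^{1/p}\sup_a\sum_{P\in\cS_a}\gamma_P\,x_Py_P .
\end{equation}
The next lemma is a form of the parallel stopping time argument.

\begin{lm}\label{tops}
Every family $\cA\subset\cS_a$ can be partitioned into families $\cA(R)$, indexed by the cubes $R$ of two disjoint sets $\cT_1,\cT_2\subset\cA$, in such a way that

\noindent\textup{1)} $R\in\cA(R)$, and all $P\in\cA(R)$ satisfy $P\subset R$, $F_P\le2F_R$ and $G_P\le2G_R$;

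\noindent\textup{2)} $\sum_{R\in\cT_1}x_R^p\le C$ and $\sum_{R\in\cT_2}y_R^{p'}\le C$.

\noindent Moreover,
\begin{equation}\label{basic}
\sum_{P\in\cA}x_Py_P\le C\Big(\sum_{P\in\cA}x_P^p\Big)^{1/p}+C\Big(\sum_{P\in\cA}y_P^{p'}\Big)^{1/p'}.
\end{equation}
\end{lm}

\begin{proof}
Give $P\in\cA$ the label $(i,j)\in\mathbb Z^2$ if $2^i\le F_P<2^{i+1}$ and $2^j\le G_P<2^{j+1}$. Let $\cT$ consist of the cubes that are maximal among the cubes of $\cA$ with the same label. For $R\in\cT$, let $\cA(R)$ consist of the cubes $P\subset R$ of $\cA$ that have the label of $R$. This is a partition of $\cA$ satisfying 1).

Let $R\in\cT$ have the label $(i,j)$. Suppose that $R$ has a strict ancestor in $\cA$ with first label $i$, and also a strict ancestor in $\cA$ with second label $j$. By the monotonicity of $F$ and $G$, the smaller of these two has the label $(i,j)$, which is impossible. So $R$ is maximal either among the cubes of $\cA$ with first label $i$, or among those with second label $j$. Put $R$ in $\cT_1$ in the first case, and in $\cT_2$ otherwise.

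The cubes of $\cT_1$ with first label $i$ are disjoint and lie in $\{F^*\ge2^i\}$. Hence
\[
\sum_{R\in\cT_1}x_R^p\le\sum_i2^{(i+1)p}\,\sigma\{F^*\ge2^i\}\le C\|F^*\|_{L^p(\sigma)}^p\le C .
\]
The same argument applies to $\cT_2$, and 2) is proved.

Finally, with $\theta=\frac{p-2}{p-1}\in[0,1)$ we have
\begin{equation}\label{xy}
x_Py_P=F_PG_P\;q_P^{\frac1{p(p-1)}}\,\av w_P^\theta\,\mu(P).
\end{equation}
For $P\in\cA(R)$ we have $q_P\le2q_R$. So 1) and the second inequality in \eqref{sparse} give $\sum_{P\in\cA(R)}x_Py_P\le Cx_Ry_R$. Summing over $\cT_1$ and over $\cT_2$ by H\"older's inequality and 2), we get \eqref{basic}.
\end{proof}

\section{The summation: proof of the upper estimates}\label{summation}

\subsection*{The case $p=2$}
Fix $a$, put $\kappa=m+n+1$, and apply Lemma \ref{tops} to $\cA=\cS_a$. We use only the bound $\gamma_P\le s_Pt_P$. Let $R\in\cT_2$. Split $\cA(R)$ into the family $\cA'(R)$ of cubes with $\av w_P\le\kappa\av w_R$ and the remaining family $\cA''(R)$.

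By the weak type of $M$, the union of the cubes of $\cA''(R)$ has measure at most $\mu(R)/\kappa$. Since $\cS$ is sparse, $\sum_{P\in\cA''(R)}\mu(P)\le2\mu(R)/\kappa$. By \eqref{xy}, where now $\theta=0$, we have $x_Py_P\le Cx_Ry_R\,\mu(P)/\mu(R)$. By Lemma \ref{st}, $s_Pt_P\le C\kappa$. Hence
\begin{equation}\label{far}
\sum_{P\in\cA''(R)}s_Pt_P\,x_Py_P\le C\,x_Ry_R .
\end{equation}

For the family $\cA'(R)$ we write
\[
\sum_{P\in\cA'(R)}t_P^2y_P^2=\sum_{P\in\cA'(R)}G_P\sum_{L\in\cC(P)}e_L^n(g)\le2G_R\sum_{P\in\cA'(R)}\sum_{L\in\cC(P)}e_L^n(g).
\]
By \eqref{corona}, all the cubes $L$ here satisfy $\av g_L\le8\kappa\,G_R\av w_R$. We apply Lemma \ref{local} once, to all of them together, with $\lambda=G_R\av w_R$ and $K=8\kappa$. Since $n+1+\log16\kappa\le C\kappa$, the last double sum is at most $C\kappa\,G_Rw(R)$. By \eqref{globalR} it is also at most $CW\,G_Rw(R)$. Thus
\begin{equation}\label{near}
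\sum_{P\in\cA'(R)}t_P^2y_P^2\le C\min(\kappa,W)\,y_R^2 .
\end{equation}

Recall that $R\in\cA(R)$. From \eqref{far}, \eqref{near} and the Cauchy--Schwarz inequality,
\[
\sum_{P\in\cA(R)}s_Pt_P\,x_Py_P\le C\min(\kappa,W)^{1/2}\,y_R\Big(\sum_{P\in\cA(R)}(1+s_P)^2x_P^2\Big)^{1/2}.
\]
Now sum over $R\in\cT_2$, using the Cauchy--Schwarz inequality and parts 2) of Lemmas \ref{st} and \ref{tops}:
\[
\sum_{R\in\cT_2}\sum_{P\in\cA(R)}s_Pt_P\,x_Py_P\le C\min(\kappa,W)^{1/2}\,V^{1/2}.
\]
For $\cT_1$ we interchange the roles of $(f,\sigma,m)$ and $(g,w,n)$, and get the bound $C\min(\kappa,V)^{1/2}W^{1/2}$. Together with \eqref{frozen}, this proves Theorem \ref{two}.

If $\sigma=w^{-1}$, then $[w]_{A_\infty},[\sigma]_{A_\infty}\le C[w]_{A_2}$ by \eqref{ainf}. So we have also proved \eqref{p2}, which is Theorem \ref{main}(a) for $p=2$.

\subsection*{The case $p>2$}
Here it is enough to sort the cubes by the size of $s_P$ and $t_P$, because the resulting series are geometric.

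\begin{lm}\label{sort}
Let $p>2$. Suppose that the numbers $1\le u_P\le\bar u$ and $1\le v_P\le\bar v$ satisfy
\[
\sum_{P\in\cS}u_P^2x_P^p\le CV,\qquad\sum_{P\in\cS}v_P^2y_P^{p'}\le CW .
\]
Then for every $a$,
\[
\sum_{P\in\cS_a}u_Pv_P\,x_Py_P\le C\big(\bar u^{1-2/p}\,\bar v\,V^{1/p}+\bar u\,W^{1/p'}\big).
\]
\end{lm}

\begin{proof}
Apply \eqref{basic} to the family of those $P\in\cS_a$ for which $2^i\le u_P<2^{i+1}$ and $2^j\le v_P<2^{j+1}$. This family contributes at most
\[
C\,2^{i+j}\big(2^{-2i/p}V^{1/p}+2^{-2j/p'}W^{1/p'}\big).
\]
Sum over $1\le2^i\le\bar u$ and $1\le2^j\le\bar v$, noting that $1-2/p>0$ and $1-2/p'<0$.
\end{proof}

Let $\sigma=w^{-1/(p-1)}$ and $[w]_{A_p}\le Q$. By \eqref{ainf} we can take $V=CQ^{1/(p-1)}$ and $W=CQ$ with the same constant, so that $V\le W$. Put $\tilde m=\min(m+1,V)$ and $\tilde n=\min(n+1,W)$. Considering the cases $t_P\le\sqrt m$ and $t_P>\sqrt m$, we see that
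\[
\gamma_P\le(1+t_P)+(1+s_P)\big(1+\min(t_P,\sqrt m)\big).
\]
By Lemma \ref{st}, Lemma \ref{sort} applies to both terms. For the first we take $u_P=1$, $\bar u=1$ and $\bar v=C\tilde n^{1/2}$. For the second we take $u_P=1+s_P$, $\bar u=C\tilde m^{1/2}$ and $\bar v=C\min(m+1,W)^{1/2}$. We get
\[
\sum_{P\in\cS_a}\gamma_P\,x_Py_P\le C\Big(\tilde n^{1/2}V^{1/p}+\tilde m^{1/2}W^{1/p'}
+\tilde m^{1/2}\,(V/\tilde m)^{1/p}\min(m+1,W)^{1/2}\Big).
\]
The third term does not exceed the second, because
\[
(V/\tilde m)^{1/p}\min(m+1,W)^{1/2}\le W^{1/2}\le W^{1/p'}.
\]
Indeed, this is clear if $\tilde m=V$. If $\tilde m=m+1\le V$, the left side is at most $(m+1)^{1/2-1/p}V^{1/p}\le V^{1/2}$. Now \eqref{frozen} gives
\[
\Lambda(f,g)\le CQ^{1/p}\big(\tilde n^{1/2}V^{1/p}+\tilde m^{1/2}W^{1/p'}\big)\le C\,\cN_p(m,n,Q).
\]
In view of \eqref{dual}, Theorem \ref{main}(a) is proved for all $p$.

\section{The example: proof of the lower estimate}\label{example}

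Now $X=[0,1)$, $\mu$ is Lebesgue measure, $\cD$ is the usual dyadic lattice, and $1<p<\infty$. Fix integers $N$ and $\ell$ with
\[
N\ge1,\qquad1\le\ell\le\min(n+1,\,N^{p-1}).
\]
We construct a weight $w$ and step functions $f,g$ such that, with $\sigma=w^{-1/(p-1)}$,
\begin{equation}\label{goal}
[w]_{A_p}\le C_0N^{p-1},\qquad\|f\|_{L^p(w)}=1,\qquad\|g\|_{L^{p'}(\sigma)}\le1,\qquad\Lambda(f,g)\ge cN\sqrt\ell ,
\end{equation}
where $C_0$ depends only on $p$.

Let $d_1,d_2,\dots$ be the binary digits of $x$, and let $d_0=0$. Put $\xi_k=1$ if $d_k\ne d_{k-1}$, and $\xi_k=-1$ otherwise. The $\xi_k$ are independent symmetric signs, and the values of $\xi_1,\dots,\xi_k$ specify a dyadic interval of generation $k$. We use them instead of the Rademacher functions only in order to control non-dyadic intervals.

Let $\eps=c_0\ell^{-1/2}$. By Taylor's formula we can choose $c_0\in(0,\frac12]$, depending only on $p$, so that
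\[
\beta:=\tfrac12\big((1+\eps)^{1-p}+(1-\eps)^{1-p}\big)\quad\text{satisfies}\quad1\le\beta^\ell\le2 .
\]
Put $T=m+n+\ell$. For $0\le j<N$, we call the index $k_j=jT+n+1$ a \emph{switch}. Those of the indices $jT+m+1,\dots,jT+m+\ell$ that are not switches are called \emph{small}. Let $\eps_k=1$ if $k$ is a switch. Let $\eps_k=\pm\eps$ if $k$ is small, with signs alternating along the sequence of small indices. Let $\eps_k=0$ for all other $k$. Define
\[
f_k=\prod_{i=1}^k(1+\eps_i\xi_i),\qquad f=f_{NT}.
\]
Then $f_k=\av f_I$ on every interval $I$ of generation $k$. The interval $[0,1)$ is the disjoint union of $\{f>0\}$ and the sets
\[
\Omega_j=\{f_{k_j-1}>0,\ \xi_{k_j}=-1\},\qquad0\le j<N .
\]
For $0\le i\le\ell-1$ put
\[
z_{j,i}=\prod_{r=1}^i(1+\xi_{k_j+r}),\qquad z_j=z_{j,\ell-1},\qquad v_j=1+z_j+\frac1\ell\sum_{i=0}^{\ell-1}z_{j,i}.
\]
These functions are independent of $\xi_1,\dots,\xi_{k_j}$. Each $z_{j,i}$ has mean $1$, and $v_j$ has mean $3$. Finally, let
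\[
w=f^{1-p}\ \text{ on }\{f>0\},\qquad w=N^{p-1}f_{k_j-1}^{1-p}\,v_j\ \text{ on }\Omega_j,\qquad
g=\sum_{j=0}^{N-1}(-1)^jz_j\,\chi_{\Omega_j}.
\]
Thus $\sigma=f$ on $\{f>0\}$, and $\sigma=N^{-1}f_{k_j-1}v_j^{1-p'}$ on $\Omega_j$.

\begin{lm}\label{Ap}
For every interval $U\subset[0,1)$ we have $\av w_U\av\sigma_U^{p-1}\le C_0N^{p-1}$.
\end{lm}

\begin{proof}
To each dyadic interval $I$ we attach a number $\lambda(I)>0$ such that
\begin{equation}\label{profile}
\av\sigma_I\le2\lambda(I),\qquad\av w_I\le CN^{p-1}\lambda(I)^{1-p}.
\end{equation}
Let $k$ be the generation of $I$. There are two cases.

Suppose first that $f_k>0$ on $I$, and let $\lambda(I)$ be the value of $f_k$ on $I$. If $k\ge NT$, then \eqref{profile} is obvious, so let $k<NT$. The interval $I$ meets $\Omega_j$ only when $k_j>k$. Since $v_j\ge1$, on $I$ we have $\sigma\le f+N^{-1}\sum_{k_j>k}f_{k_j-1}$. This gives the first inequality in \eqref{profile}.

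For the second, let $h_i=f_i^{1-p}$ where $f_i>0$, and $h_i=0$ elsewhere. Averaging $h_i$ over $\xi_i$ gives $h_{i-1}$ multiplied by $2^{-p}$ if $i$ is a switch, by $\beta$ if $i$ is small, and by $1$ otherwise. Any $T$ consecutive indices in $[1,NT]$ include one switch and at most $\ell$ small indices. Hence
\[
\av{h_i}_I\le2\cdot2^{(1-p)\lfloor(i-k)/T\rfloor}\lambda(I)^{1-p},\qquad k\le i\le NT .
\]
By the independence of $v_j$ and $\xi_1,\dots,\xi_{k_j}$,
\[
\av w_I\le\av{h_{NT}}_I+3N^{p-1}\sum_{k_j>k}\av{h_{k_j-1}}_I\le CN^{p-1}\lambda(I)^{1-p}.
\]

Suppose now that $f_k=0$ on $I$. Then $I\subset\Omega_j$ for some $j$ with $k_j\le k$. Let $\rho$ be the largest $i\in\{0,\dots,\ell-1\}$ such that $\xi_{k_j+1}=\dots=\xi_{k_j+i}=1$ on all of $I$. Put
\[
\lambda(I)=2^{-\rho/(p-1)}f_{k_j-1}\big|_I .
\]
We have $\av{z_{j,i}}_I\le2^\rho$ for every $i$, and $z_{j,\rho}=2^\rho$ on $I$. So $\av{v_j}_I\le3\cdot2^\rho$, and $v_j\ge2^\rho/\ell\ge2^\rho N^{1-p}$ on $I$. This gives \eqref{profile} again.

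Next we compare $\lambda$ on neighboring intervals. Passing from an interval to its son multiplies $\lambda$ by one of the numbers $1$, $2$, $1\pm\eps$, $2^{-1/(p-1)}$. Consider now several consecutive steps, all with $\xi_i=-1$. If we start in the second case, $\lambda$ does not change. If we start in the first case, $\lambda$ is multiplied by $1-\eps_i$ at each step before the first switch, and does not change from that switch on. At most $\ell$ of these factors differ from $1$, and they alternate between $1+\eps$ and $1-\eps$. Since $\ell\eps^2\le1/4$, their product lies in $[1/4,2]$.

Let $I,I'$ be adjacent intervals of the same generation $k$, and let their smallest common ancestor $R$ have generation $r$. Their binary digits after the $r$-th are $0,1,\dots,1$ and $1,0,\dots,0$. So $\xi_i=-1$ on both intervals for $r+3\le i\le k$. By the previous paragraph, $\lambda(I)$ and $\lambda(I')$ are both comparable to $\lambda(R)$, with constants depending only on $p$.

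Every interval $U$ is covered, up to endpoints, by at most two adjacent dyadic intervals of equal length less than $2|U|$. The lemma now follows from \eqref{profile}.
\end{proof}

\begin{lm}\label{lower}
We have $\|f\|_{L^p(w)}=1$, $\|g\|_{L^{p'}(\sigma)}\le1$ and $\Lambda(f,g)\ge N\ell\eps/2$.
\end{lm}

\begin{proof}
First, $\int f^pw=\int f=1$. Since $v_j\ge z_j$,
\[
\int|g|^{p'}\sigma=\frac1N\sum_j\int_{\Omega_j}f_{k_j-1}\,z_j^{p'}v_j^{1-p'}\le\frac1N\sum_j\int f_{k_j-1}\,z_j=1 .
\]

Fix $0\le j<N$ and $0\le i<\ell$. Let $L$ be an interval of generation $k=jT+i$ on which $f_k>0$. The index $k+m+1$ is small or is a switch. Therefore
\[
\|\Delta_L^mf\|_1=\int_L|f_{k+m+1}-f_{k+m}|=|\eps_{k+m+1}|\,f(L)\ge\eps\,f(L).
\]
We claim that
\begin{equation}\label{gL}
\|\Delta_L^ng\|_1\ge|L|/2 .
\end{equation}
Since $i\le n$, we have $k_{j}-T\le k<k_j$. So $L\cap\Omega_j=L\cap\{\xi_{k_j}=-1\}$, and this set has measure $|L|/2$. The intervals of $\ch^nL$ have generation $k_j+i-1$.

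If $i\ge1$, then on $L\cap\Omega_j$ we have $|\Delta_L^ng|=|z_{j,i}-z_{j,i-1}|=z_{j,i-1}$, and \eqref{gL} follows.

If $i=0$, then each $J\in\ch^nL$ has one half in $\Omega_j$, and on that half the average of $g$ is $(-1)^j$. On the other half the average is $\sum_{j<j'<N}(-1)^{j'}2^{j-j'}$, which is zero or has the opposite sign. So $|\Delta_L^ng|\ge1/2$ on $L$, and \eqref{gL} follows again.

Thus $L$ contributes at least $\eps f(L)/2$ to $\Lambda(f,g)$. For fixed $j$ and $i$, the numbers $f(L)$ add up to $1$. There are $N\ell$ pairs $(j,i)$, and they give different generations.
\end{proof}

This proves \eqref{goal}. Since $f$ and $g$ are dyadic step functions, only finitely many terms of $\Lambda(f,g)$ are nonzero. The kernels
\[
a_L(x,y)=|L|^{-1}\,\sgn\Delta_L^ng(x)\,\sgn\Delta_L^mf(y)
\]
define a shift with $(\sha_{m,n}f,g)=\Lambda(f,g)$. It has exactly the form considered in \cite{NV}, with coefficients $c_{L,I,J}$ equal to $0$ or $\pm\sqrt{|I||J|}/|L|$. By \eqref{goal}, its norm in $L^p(w)$ is at least $cN\sqrt\ell$.

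If $Q\ge C_0$, take
\[
N=\big\lfloor(Q/C_0)^{1/(p-1)}\big\rfloor,\qquad\ell=\min\big(n+1,\lfloor N^{p-1}\rfloor\big).
\]
Then $[w]_{A_p}\le Q$, and the norm is at least $c\,Q^{1/(p-1)}\min(n+1,Q)^{1/2}$. If $1\le Q<C_0$, the same bound follows by taking $w=1$, $f=\xi_{m+1}$ and $g=\xi_{n+1}$, for which $\Lambda(f,g)=1$. The substitution \eqref{dual} gives an example for the second term of $\cN_p$. The better of the two examples proves Theorem \ref{main}(b). \qed

\begin{rem*}
The same weight shows that cancellation is essential in \eqref{p2}. For each interval $L$ of generation $jT+i$ used in Lemma \ref{lower}, let $\mathcal J_L$ be the set of intervals $J\in\ch^{n+1}L$ that lie in $\Omega_j\cap\{z_{j,i}\ne0\}$. Consider the positive shift
\[
\mathbb T u=\sum_L\av u_L\sum_{J\in\mathcal J_L}\chi_J .
\]
The kernel of its $L$-th term is bounded by $1/|L|$. The family $\bigcup_L\mathcal J_L$ is sparse: take for $E_J$ the half of $J$ on which the next sign is $-1$. Hence $|(\mathbb Tu,u')|\le2\int Mu\,Mu'$, and the norm of $\mathbb T$ in unweighted $L^2$ is at most $8$. On the other hand,
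\[
(\mathbb Tf,|g|)=\sum_L\av f_L\,\frac{|L|}2=\frac{N\ell}2 .
\]
So for $p=2$ and $Q\ge C_0$, the norm of $\mathbb T$ in $L^2(w)$ is at least $c\,Q\min(n+1,Q)$. For shifts without cancellation, linear growth in the complexity therefore cannot be improved.
\end{rem*}

\end{document}
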